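\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\h}{\mathbb H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cs}{\mathcal S}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title[Projections and Laurent series]{Sub-Bergman projections and Laurent series: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two theorems of Chakrabarti, Edholm and McNeal are given short, self-contained proofs. Boundedness of the sub-Bergman projections of a rational Hartogs triangle is obtained from H\"older's inequality and one explicit integral, on the full range of exponents. Norm convergence of Laurent series in the Bergman spaces of a Reinhardt domain is obtained by dominated convergence, without a density argument.
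\end{abstract}

\maketitle

\section*{Introduction}

For a domain $\Omega\subset\C^d$, write $A^p(\Omega)$ for the holomorphic functions in $L^p(\Omega)$. The two main theorems of Chakrabarti, Edholm and McNeal \cite{CEM} address the following questions on Reinhardt domains.

\begin{description}
\item[\rm(Q1)] Which function in $A^p(\Omega)$ is $L^2$-nearest to a given $g\in L^p(\Omega)$?
\smallskip
\item[\rm(Q2)] Does the Laurent series of $f\in A^p(\Omega)$ converge to $f$ in norm?
\end{description}

\noindent The purpose of this note is to simplify the proofs of both.

The first theorem concerns the generalized Hartogs triangles
\[
\h=\h_{m/n}=\left\{z\in\C^2:\ |z_1|^m<|z_2|^n<1\right\},\qquad m,n\in\Z^+ .
\]
On these domains the Bergman projection is unbounded on $L^p$ for large $p$ \cite{EM}, so a substitute is needed. Throughout, a \emph{monomial} may have negative exponents. If $\bm P$ is an integral operator with kernel $P(z,w)$, then $|\bm P|$ is the operator with kernel $|P(z,w)|$.

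\begin{theorem}[\cite{CEM}]\label{T:projection}
Let $2\le p<\infty$, and let $\bm P$ be the orthogonal projection of $L^2(\h)$ onto the closed span of the monomials in $A^p(\h)$. Then $\bm P$ is an integral operator with the following properties.
\begin{itemize}
\item[(i)] $|\bm P|$ is bounded on $L^p(\h)$. More generally, it is bounded on $L^s(\h)$, $1<s<\infty$, whenever every monomial in $A^p(\h)$ lies in $L^s\cap L^{s'}$, where $\frac1s+\frac1{s'}=1$.
\item[(ii)] $\bm Ph=h$ for all $h\in A^p(\h)$.
\item[(iii)] If $g\in L^p(\h)$, then $\bm Pg$ is the unique $L^2$-nearest element of $A^p(\h)$ to $g$.
\end{itemize}
\end{theorem}

The operator $\bm P$ is the \emph{sub-Bergman projection}. The condition on $s$ in (i) describes exactly the interval found in \cite[Section 4]{CEM}; see Remark \ref{R:range}.

The original proof first locates the values of $p$ at which the set of monomials in $A^p$ changes. It splits the kernel into a sum over bounded monomials and finitely many sums over lattice lines, and estimates the two kinds of sums separately. It then quotes the theorem of Edholm and McNeal \cite{EM} on operators of type $A$, which contains the analysis. Later work covers such domains by products of discs and punctured discs, and transfers weighted estimates. This is done for the Bergman projection in \cite{CKY,BCEM}, and in \cite{CE} for a projection onto $A^p$ that in general differs from $\bm P$.

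None of these steps is needed below. The monomials in $A^p(\h)$ are generated from $m$ of them by multiplication by $z_1^m/z_2^n$ and $z_2$. Hence the kernel is a sum of $m$ products, each carrying one generator as a factor. The simplification comes from \emph{never estimating these factors}. They belong to $L^p$ by definition, and H\"older's inequality can be arranged so that nothing more is asked of them. The test function then needs no singularity at the origin, and any sufficiently small exponent will do. That freedom reduces the remaining estimate to an integral which can be evaluated exactly.

Several ingredients are borrowed. Sorting monomials by the residue of the first exponent modulo $m$ is due to \cite{EM}, where \eqref{E:kernel} is found for $p=2$; the same sorting is used for the bounded monomials in \cite{CEM}. For $p=2$, a bound of the form \eqref{E:bound} appears in recent work of Fu \cite{Fu} on a wider class of operators built from the Bergman kernel. There the monomial factors are afterwards replaced by powers of $|z_2|$, and a test function with three parameters is used. Lemma \ref{L:schur} is a form of Schur's test. Lemma \ref{L:integral} is an estimate of the type introduced by Forelli and Rudin \cite{FR} and used with weights in \cite{EM}. Its proof ends with the integral familiar from Hilbert's inequality \cite[Chapter IX]{HLP}.

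The second theorem answers (Q2). If $f=\sum c_\alpha z^\alpha$ is holomorphic on a Reinhardt domain, let $S_Nf$ be the sum of the terms with $|\alpha|_\infty:=\max_j|\alpha_j|\le N$.

\begin{theorem}[\cite{CEM}]\label{T:laurent}
Let $\cR\subset\C^d$ be a Reinhardt domain, $1<p<\infty$ and $f\in A^p(\cR)$. Then $\norm{S_Nf-f}_p\to0$ as $N\to\infty$.
\end{theorem}

The case of the disc is in \cite{Zhu}. The proof in \cite{CEM}, stated for bounded $\cR$, combines an inequality of M.~Riesz with density of Laurent polynomials. Density is derived from reflexivity, the Hahn--Banach theorem and a convergence theorem in the dual space. As noted in \cite{CE}, it can also be derived from Ces\`aro summability \cite{CD}. Here the density step is removed: the series already converges uniformly on each torus, and Riesz's inequality provides an integrable majorant. A proof of that inequality is included.

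The sections pass from general to special domains. Section \ref{S:general} contains the version of Schur's test. Section \ref{S:Reinhardt} constructs $\bm P$ on Reinhardt domains and proves Theorem \ref{T:laurent}. Section \ref{S:Hartogs} proves Theorem \ref{T:projection}, and does not depend on Theorem \ref{T:laurent} or on Riesz's inequality.

\section{General domains}\label{S:general}

\subsection{Notation}
Lebesgue measure is $dV$, and $e_\alpha(z)=z^\alpha$ for $\alpha\in\Z^d$. The torus $\T^d$ carries its invariant probability measure $d\theta$. The symbol $\lesssim$ indicates an inequality up to a constant that does not depend on the points $z,w$.

\subsection{A form of Schur's test}

\begin{lemma}\label{L:schur}
Let $\Lambda\ge0$ be a symmetric measurable function on $\Omega\times\Omega$. Let $\phi\ge0$ and $\omega>0$ be measurable on $\Omega$, and let $1<s<\infty$. Suppose that for $r=s$ and for $r=s'$,
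\begin{equation}\label{E:test}
\int_\Omega\Lambda(z,w)\,\phi(w)^r\omega(w)^r\,dV(w)\le C\,\omega(z)^r,\qquad z\in\Omega .
\end{equation}
Then the operator with kernel $\phi(z)\Lambda(z,w)\phi(w)$ is bounded on $L^s(\Omega)$.
\end{lemma}

\begin{proof}
Let $f\ge0$ and write $\phi f=(\phi\omega)(f/\omega)$. By H\"older's inequality and \eqref{E:test} with $r=s'$,
\[
\Big(\int_\Omega\Lambda(z,\cdot)\,\phi f\,dV\Big)^s\le C^{s-1}\omega(z)^s\int_\Omega\Lambda(z,\cdot)\,(f/\omega)^s\,dV .
\]
Multiply by $\phi(z)^s$ and integrate in $z$. By Tonelli's theorem and \eqref{E:test} with $r=s$, the right side integrates to at most $C^s\norm f_s^s$.
\end{proof}

\section{Reinhardt domains}\label{S:Reinhardt}

\subsection{Restriction to tori}
Let $\cR\subset\C^d$ be a Reinhardt domain. For $z\in\cR$, put $f_z(\theta)=f(e^{i\theta_1}z_1,\dots,e^{i\theta_d}z_d)$. Rotations preserve $dV$, so
\begin{equation}\label{E:tori}
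\norm f_p^p=\int_\cR\norm{f_z}_{L^p(\T^d)}^p\,dV(z).
\end{equation}
A holomorphic $f$ on $\cR$ has a Laurent expansion $\sum c_\alpha e_\alpha$ that involves only monomials holomorphic on $\cR$ and converges absolutely and uniformly on compact sets; see \cite[Chapter 1]{JP}. Thus
\begin{equation}\label{E:fourier}
f_z(\theta)=\sum_\alpha c_\alpha e_\alpha(z)\,e^{i\alpha\cdot\theta}
\end{equation}
is an absolutely convergent Fourier series.

\subsection{Sub-Bergman projections}
In this subsection $\cR$ is bounded and $2\le p<\infty$. Let $\cs_p=\{\alpha:e_\alpha\in A^p(\cR)\}$, and let $G\subset A^2(\cR)$ be the closed span of the $e_\alpha$ with $\alpha\in\cs_p$. These monomials are mutually orthogonal by rotation invariance. As for any closed subspace of $A^2$, the orthogonal projection $\bm P:L^2(\cR)\to G$ is integration against the reproducing kernel of $G$, which is
\begin{equation}\label{E:series}
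P(z,w)=\sum_{\alpha\in\cs_p}\frac{e_\alpha(z)\ol{e_\alpha(w)}}{\norm{e_\alpha}_2^2}.
\end{equation}
The next fact is in \cite{CEM}. It shows that $G$ is also the $L^2$ closure of $A^p(\cR)$.

\begin{proposition}\label{P:range}
$A^p(\cR)=G\cap L^p(\cR)$.
\end{proposition}

\begin{proof}
Elements of $G$ are holomorphic, which gives one inclusion. Let $f\in A^p(\cR)$. By \eqref{E:fourier}, $|c_\alpha e_\alpha(z)|\le\norm{f_z}_{L^p(\T^d)}$. So \eqref{E:tori} shows that $\alpha\in\cs_p$ whenever $c_\alpha\ne0$. Parseval's identity and \eqref{E:tori} give
\[
\norm{f-S_Nf}_2^2=\sum_{|\alpha|_\infty>N}\norm{c_\alpha e_\alpha}_2^2 .
\]
This is a tail of the series for $\norm f_2^2<\infty$. Hence $f\in G$.
\end{proof}

\subsection{Norm convergence of Laurent series}
Square partial sums of Fourier series on $\T^d$ are also denoted by $S_N$.

\begin{lemma}[M.~Riesz \cite{Riesz}]\label{L:riesz}
For $1<p<\infty$ there is a constant $C=C(p,d)$ such that $\norm{S_NF}_p\le C\norm F_p$ for all $N$ and all absolutely convergent Fourier series $F$ on $\T^d$.
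\end{lemma}

The lemma is proved after it has been applied.

\subsubsection{Proof of Theorem \ref{T:laurent}}
By \eqref{E:tori} and \eqref{E:fourier},
\[
\norm{S_Nf-f}_p^p=\int_\cR\norm{S_N(f_z)-f_z}_{L^p(\T^d)}^p\,dV(z).
\]
The integrand tends to $0$ for every $z$, because \eqref{E:fourier} converges uniformly in $\theta$. It is at most $(C+1)^p\norm{f_z}_{L^p(\T^d)}^p$, which is integrable by \eqref{E:tori}. Dominated convergence finishes the proof. \qed

\subsubsection{Proof of Lemma \ref{L:riesz}}
The method is P.~Stein's comparison of Laplacians \cite{Stein}, applied to a pair of holomorphic functions as in \cite{HV}.

By uniform convergence, $F$ may be taken to be a trigonometric polynomial. By truncating one variable at a time, we may take $d=1$. If $\Pi$ deletes the negative frequencies, then
\[
S_NF=e^{-iN\theta}\,\Pi(e^{iN\theta}F)-e^{i(N+1)\theta}\,\Pi(e^{-i(N+1)\theta}F).
\]
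It therefore suffices to bound $\Pi$. Since $\Pi$ is self-adjoint, duality reduces this to $1<p\le2$.

Write $F=g+\ol h$, with holomorphic polynomials $g,h$ and $h(0)=0$. Then $\Pi F=g$. For $\epsilon>0$, define on $\C$
\[
X=|g+\ol h|^2+\epsilon,\qquad Y=2|g|^2+2|h|^2+\epsilon,\qquad E=|g'|^2+|h'|^2 .
\]
Then $X\le Y$, $\partial\ol\partial X=E$, $\partial\ol\partial Y=2E$ and $|\partial X|^2\le2XE$. With $\gamma=p/2\le1$, the chain rule gives
\[
\partial\ol\partial X^\gamma\ge\gamma(p-1)X^{\gamma-1}E,\qquad
\partial\ol\partial Y^\gamma\le2\gamma Y^{\gamma-1}E\le2\gamma X^{\gamma-1}E .
\]
So $\frac2{p-1}X^\gamma-Y^\gamma$ is subharmonic. It is nonnegative at $0$, since $Y(0)\le2X(0)$, and hence has nonnegative mean on the unit circle. Use $|g|^p\le Y^\gamma$ and let $\epsilon\to0$ to obtain $\norm g_p^p\le\frac2{p-1}\norm F_p^p$. \qed

\section{Generalized Hartogs triangles}\label{S:Hartogs}

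\subsection{Integrability of monomials}
The function $u(z)=z_1^m/z_2^n$ is holomorphic on $\h$, and $|u|<1$. Off the null set $\{z_1=0\}$, use the coordinates
\[
x=|u|^2\in(0,1),\qquad y=|z_2|^2\in(0,1),\qquad\theta=(\arg z_1,\arg z_2)\in\T^2 .
\]
Since $|z_1|^2=x^{1/m}y^{n/m}$, the volume element is $dV=\frac{\pi^2}m\,x^{1/m-1}y^{n/m}\,dx\,dy\,d\theta$. Put $\ell(\alpha)=n\alpha_1+m\alpha_2$. For $r>0$,
\begin{equation}\label{E:measure}
|e_\alpha|^r\,dV=\frac{\pi^2}m\,x^{a-1}y^{b-1}\,dx\,dy\,d\theta,
\end{equation}
where
\[
a=\frac{r\alpha_1+2}{2m},\qquad b=\frac{r\ell(\alpha)+2(m+n)}{2m}.
\]
Thus $e_\alpha\in A^r(\h)$ exactly when $\alpha_1\ge0$ and $b>0$. In that case $\norm{e_\alpha}_r^r=\pi^2/(mab)$.

\subsection{The kernel}
For $0\le k<m$, let $\phi_k=z_1^kz_2^\beta$, where $\beta$ is the least integer for which this monomial is in $A^p(\h)$. Multiplication by $u$ adds $m$ to $\alpha_1$ and leaves $\ell(\alpha)$ unchanged. Dividing $\alpha_1$ by $m$ with remainder therefore shows that the monomials in $A^p(\h)$ are
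\[
\phi_k\,u^i z_2^j,\qquad0\le k<m,\quad i,j\ge0,
\]
each listed once.

Let $a_k,b_k$ be the exponents in \eqref{E:measure} for $\phi_k$ and $r=2$. Multiplying $\phi_k$ by $u^iz_2^j$ changes them to $a_k+i$ and $b_k+j$. With $\mu=u(z)\ol{u(w)}$ and $\nu=z_2\ol{w_2}$, the series \eqref{E:series} becomes
\begin{equation}\label{E:kernel}
P(z,w)=\frac m{\pi^2}\sum_{k=0}^{m-1}\phi_k(z)\ol{\phi_k(w)}\ \sum_{i\ge0}(a_k+i)\mu^i\ \sum_{j\ge0}(b_k+j)\nu^j .
\end{equation}
For $|\zeta|<1$, the sum $\sum_{i\ge0}(c+i)\zeta^i$ equals $\big(c+(1-c)\zeta\big)/(1-\zeta)^2$. Consequently
\begin{equation}\label{E:bound}
|P(z,w)|\lesssim\sum_{k=0}^{m-1}|\phi_k(z)|\,\Lambda(z,w)\,|\phi_k(w)|,\qquad
\Lambda(z,w):=\frac1{|1-\mu|^2\,|1-\nu|^2}.
\end{equation}

\subsection{An integral}
Set $\delta=(1-|u|^2)(1-|z_2|^2)$.

\begin{lemma}\label{L:integral}
If $\phi$ is a monomial in $A^r(\h)$, then for every sufficiently small $t>0$,
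\[
\int_\h\Lambda(z,w)\,|\phi(w)|^r\,\delta(w)^{-t}\,dV(w)\lesssim\delta(z)^{-t}.
\]
\end{lemma}

\begin{proof}
Let $a,b>0$ be the exponents in \eqref{E:measure} for $\phi$, and let $0<t<\min(a,b,1)$. Put $\xi=|u(z)|^2$ and $\eta=|z_2|^2$, and let $(x,y,\theta)$ be the coordinates of $w$.

By Parseval's identity, the mean of $|1-\zeta|^{-2}$ over a circle $|\zeta|=\rho<1$ is $(1-\rho^2)^{-1}$. Averaging first in $\theta_1$, which affects only $\mu$, and then in $\theta_2$ gives
\[
\int_{\T^2}\Lambda(z,w)\,d\theta=\frac1{(1-\xi x)(1-\eta y)}.
\]
Since $x^a\le x^t$ and $y^b\le y^t$, the integral in the lemma is at most $\frac{\pi^2}mI(\xi)I(\eta)$, where
\[
I(\xi)=\int_0^1\frac{x^{t-1}(1-x)^{-t}}{1-\xi x}\,dx=(1-\xi)^{-t}\int_0^\infty\frac{\tau^{t-1}}{1+\tau}\,d\tau .
\]
The second equality is the substitution $\tau=(1-\xi)x/(1-x)$. The last integral is finite because $0<t<1$, and $(1-\xi)(1-\eta)=\delta(z)$.
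\end{proof}

\subsection{Proof of Theorem \ref{T:projection}}
Suppose the monomials in $A^p(\h)$ lie in $L^s\cap L^{s'}$. This holds for $s=p$, because $p'\le p$ and $\h$ is bounded. For small $\epsilon>0$, Lemma \ref{L:integral} applies to every $\phi_k$ with $r\in\{s,s'\}$ and $t=\epsilon r$. Its conclusion is \eqref{E:test} for $\phi=|\phi_k|$ and $\omega=\delta^{-\epsilon}$. By Lemma \ref{L:schur}, each of the $m$ terms in \eqref{E:bound} defines a bounded operator on $L^s(\h)$. This proves (i).

Part (ii) holds because $A^p(\h)\subset G$ by Proposition \ref{P:range}.

For (iii), let $g\in L^p(\h)\subset L^2(\h)$. By (i), $\bm Pg\in G\cap L^p(\h)=A^p(\h)$. Every $h\in A^p(\h)$ lies in $G$, so
\[
\norm{g-h}_2^2=\norm{g-\bm Pg}_2^2+\norm{\bm Pg-h}_2^2 .
\]
The left side is therefore smallest exactly when $h=\bm Pg$. \qed

\begin{remark}\label{R:range}
Take $\gcd(m,n)=1$, and let $\kappa$ be the largest integer less than $2(m+n)/p$. The minimum of $\ell$ on $\cs_p$ is $-\kappa$. By \eqref{E:measure}, the condition in (i) says $\kappa\max(s,s')<2(m+n)$, that is,
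\[
\frac{2m+2n}{2m+2n-\kappa}<s<\frac{2m+2n}{\kappa}.
\]
This is the interval of \cite{CEM}, and for $p=2$ that of \cite{EM}. If $p\ge2m+2n$, then $\kappa=0$ and the interval is $(1,\infty)$. In that case $\cs_p$ indexes exactly the bounded monomials, since $|e_\alpha|^{2m}=x^{\alpha_1}y^{\ell(\alpha)}$. So the $L^\infty$ sub-Bergman projection of \cite{CEM} is covered too.

The condition in (i) is also necessary. If $\bm P$ is bounded in the $L^s$ norm, then by self-adjointness it is bounded in the $L^{s'}$ norm. Let $\chi$ be the indicator function of a compact, rotation-invariant subset of $\h$ of positive measure. For $\alpha\in\cs_p$, orthogonality shows that $\bm P(\chi e_\alpha)$ is a nonzero multiple of $e_\alpha$. Hence $e_\alpha\in L^s\cap L^{s'}$.
\end{remark}

\end{document}
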